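\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\Oh}{\hat O}
\newcommand{\MSb}{\overline{\text{MS}}}
\newcommand{\Dr}{\overrightarrow{D}}
\newcommand{\Dl}{\overleftarrow{D}}

\begin{document}

\begin{center}
{\LARGE Anomalous dimensions for exclusive processes\\[4pt] at large spin to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent
We determine the large-spin behavior of the anomalous dimension matrix that describes the mixing of leading-twist operators with total derivatives. The result holds to all orders in the strong coupling and with full color dependence. At any fixed distance from the diagonal, the elements of the non-singlet, quark-quark and gluon-gluon blocks are given through order $1/N$ in the spin $N$ by the cusp anomalous dimension, the virtual anomalous dimension and the beta-function. This includes the elements that the known consistency relations leave free. The derivation combines conformal symmetry with leading-power threshold factorization and needs no computation of the conformal anomaly. It agrees with the known two- and three-loop results and fixes the leading large-spin off-diagonal terms in the conformal basis at four and five loops.

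\section{Introduction}
\label{sec:intro}

Generalized parton distributions and distribution amplitudes evolve with a triangular anomalous dimension matrix (ADM). Its diagonal is known to four loops \cite{NS4,S4}. The off-diagonal elements, which describe mixing with total derivatives, are less well known. Conformal symmetry has given them at two loops in all channels \cite{Mueller94,BM98}, and at three loops for non-singlet operators \cite{BMMS17,Chen26} and low singlet moments \cite{BCM22}. Each further order of this approach needs a new computation of the conformal anomaly. All-order expressions exist in the leading-$n_f$ limit \cite{VTM22}.

With full color dependence we know of two kinds of all-order results for the off-diagonal elements. The leading soft singularity of the evolution kernel is the cusp anomalous dimension \cite{Korchemsky89}, a fact used as a check in \cite{Chen26}. In addition there are the consistency relations of \cite{MVT21}, which were extended to gluons in \cite{VT23,VT25}. These express the next-to-diagonal elements through forward anomalous dimensions, but leave every second subdiagonal free. Here we determine all subdiagonals at large spin through next-to-leading power. The result is the off-forward extension of the relation of Dokshitzer, Marchesini and Salam (DMS) for the forward anomalous dimensions \cite{DMS,BK06}.

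\section{Operator anomalous dimensions}
\label{sec:operators}

We study the unpolarized spin-$N$ operators of massless QCD,
\begin{equation}
\mathcal{O}^q_N=\overline\psi\lambda\slashed\Delta\,(\Dr-\Dl)^{N-1}\psi\,,\qquad
\mathcal{O}^g_N=F_{\mu\Delta}(\Dr-\Dl)^{N-2}F_\Delta{}^{\mu}\,.
\label{eq:ops}
\end{equation}
All derivatives are contracted with the lightlike vector $\Delta$, and $\lambda$ is a flavor generator or the unit matrix. We set $\nu=1$ for quarks and $\nu=2$ for gluons, so that each operator has $N-\nu$ derivatives. In the singlet sector $N$ is even. In the non-singlet sector even and odd $N$ (the two signatures) are treated separately. With $\partial=\Dr+\Dl$, the $\MSb$ ADM is defined by
\begin{equation}
\frac{\text{d}[\mathcal{O}_N]}{\text{d}\ln\mu^2}=-\sum_{r\ge0}\gamma_{N,N-r}\,\partial^r[\mathcal{O}_{N-r}]\,,\qquad \gamma_N\equiv\gamma_{N,N}\,.
\end{equation}
Singlet elements are $2\times2$ matrices. Non-gauge-invariant operators do not mix back into the operators (\ref{eq:ops}) and drop out of the on-shell amplitudes used below.

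A basis of operators corresponds to a basis of polynomials in $x=(\Dr-\Dl)/\partial$. We use
\begin{equation}
x^{N-\nu}\,,\qquad \Big(\frac{1+x}{2}\Big)^{N-\nu}\,,\qquad C^{\nu+1/2}_{N-\nu}(x)\,.
\label{eq:bases}
\end{equation}
These are the symmetric basis of Eq.~(\ref{eq:ops}), the derivative basis $\mathcal D$ of \cite{MVT21,VT25} and the conformal (Gegenbauer) basis $\mathcal G$. The derivative basis involves both parities of $N$. To write a matrix in it, we continue the elements of the chosen signature to all $N$ with the same large-$N$ expansion. Some such choice is needed for gluons, since $\mathcal{O}^g_N$ vanishes for odd $N$. For non-singlet quarks this gives one matrix per signature, acting on the part of an operator with that signature.

The consistency relations state that the ADM commutes with the reflection $x\to-x$. In the symmetric basis the reflection is diagonal. The relations are therefore equivalent to $\gamma_{N,N-r}=0$ for odd $r$ (cf.\ \cite{VT23}) and do not restrict even $r$. The case $r=1$ is the all-order identity \cite{MVT21,VT25}
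\begin{equation}
\gamma^{\mathcal D}_{N,N-1}=\frac{N-\nu}{2}\,(\gamma_{N-1}-\gamma_N)\,.
\label{eq:NTD}
\end{equation}

To state our result we encode a triangular matrix $X$ in its \emph{symbol}, the formal power series
\begin{equation}
X(N,y)=\sum_{r\ge0}X_{N,N-r}\,y^r\,.
\end{equation}
We write $X=\Oh(N^m)$ if, for each $r$ and at each order in $a_s=\alpha_s/(4\pi)$, the element $X_{N,N-r}$ has a complete asymptotic expansion in $N^m,N^{m-1},\dots$ with coefficients polynomial in $\ln N$. The cusp and virtual anomalous dimensions $A$ and $B$ of the parton in question are defined by
\begin{equation}
\gamma_N=A\ln\tilde N-B+\Oh(N^{-1})\,,\qquad \tilde N=Ne^{\gamma_E}\,.
\end{equation}
For quarks $A=4C_Fa_s+\dots$ and $B=3C_Fa_s+\dots$. We also use $\bb=\beta_0a_s+\beta_1a_s^2+\dots$, with $\beta_0=\frac{11}{3}C_A-\frac23n_f$.

\medskip
\noindent\textbf{Result.} \emph{To all orders in $a_s$, the non-singlet ADM and the $qq$ and $gg$ blocks of the singlet ADM have the symbol}
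\begin{equation}
\gamma(N,y)=\frac12\sum_\pm\left\{\Gamma_\pm+\frac AN\left[\frac12-\nu+\frac{\nu+\bb+\Gamma_\pm}{1\pm y}\right]\right\}+\Oh(N^{-2})\,,
\label{eq:main}
\end{equation}
\emph{where $\Gamma_\pm=A\ln[\tilde N(1\pm y)]-B$. In the other two bases,}
\begin{align}
\gamma^{\mathcal D}_{N,N-r}&=-\frac{A}{2r}+\frac{A}{2N}\Big[\nu+\bb+\gamma_N-A\,S_1(r)\Big]+\Oh(N^{-2})\,, && r=1,2,3,\dots,
\label{eq:mainD}\\
\gamma^{\mathcal G}_{N,N-r}&=\frac{2A}{N}\Big[\bb+\gamma_N-A\,\sigma_r\Big]+\Oh(N^{-2})\,, && r=2,4,6,\dots,
\label{eq:mainG}
\end{align}
\emph{with $S_1(r)=\sum_{k=1}^r1/k$ and $\sigma_r=2S_1(r)-S_1(r/2)$. The $qg$ and $gq$ blocks are $\Oh(N^{-1})$.}
\medskip

Equation~(\ref{eq:main}) says that, to this accuracy, the off-forward anomalous dimension is the average of two forward ones,
\begin{equation}
\gamma(N,y)=\tfrac12\big(\gamma_{N_+}+\gamma_{N_-}\big)+\Oh(N^{-2})\,,\qquad N_\pm=N\pm y\,(N-\nu+\tfrac12)\,.
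\end{equation}

The idea of the derivation is as follows. The ADM is similar to the evolution kernel of a Compton amplitude, and conformal symmetry fixes that kernel. The similarity transformation is the matrix of coefficient functions. Since commutators are suppressed by $1/N$, this matrix is needed only at leading power, where it factorizes.

\subsection{Anomalous dimensions from a Compton amplitude}
\label{sec:compton}

The $\MSb$ ADM does not depend on the dimension $d=4-2\eps$. We may thus work at the critical point $\eps=-\bb(a_s)$, where correlation functions of gauge-invariant operators are conformally invariant \cite{BMMS19}. The resulting identities are power series in $a_s$ with coefficients polynomial in $n_f$, so they hold for any $n_f$.

As probes we take the renormalized scalar primaries $\phi_q=\overline\psi\lambda^\alpha\psi$ and $\phi_g=F_{\mu\nu}F^{\mu\nu}$. The flavor indices of two quark probes are projected on the representation and signature of interest. We write the scaling dimension of a probe as $d_\phi=d-2+\nu+\eta$, where $\eta=O(a_s)$, and define
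\begin{equation}
\kappa\equiv\frac d2-d_\phi=-\nu-\bb-\eta\,.
\label{eq:kappa}
\end{equation}
Consider the amplitude
\begin{equation}
T=i\int\text{d}^dz\,e^{iq\cdot z}\,\langle p_2|\,\text{T}\,\phi(z/2)\phi(-z/2)\,|p_1\rangle\,,\qquad p_{1,2}=(1\pm y)\,p\,,\quad p^2=0\,,
\end{equation}
for on-shell partons, with $Q^2=-q^2$ and $w=2p\cdot q/Q^2$. The operator $\partial^r\mathcal{O}_{N-r}$ contributes to the term $w^Ny^r$. After removing the infrared poles in the $\MSb$ scheme and a common tree-level factor,
\begin{equation}
T\propto\sum_Nw^N\,C(N,y)\,,
\end{equation}
up to contact terms that affect only the lowest $N$. The triangular matrix $C=1+O(a_s)$ collects the coefficient functions, with their dependence on $\eps$ retained. In the singlet sector its rows also carry the type of the probe and its columns the type of the operator. The quantities $\nu$, $\eta$ and $\kappa$ are then diagonal matrices in the probe index.

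At the critical point the renormalization group equation reads
\begin{equation}
\frac{\partial C}{\partial\ln Q^2}=\eta\,C-C\gamma\,.
\label{eq:RG}
\end{equation}
We define the evolution kernel of the amplitude by
\begin{equation}
H=C\gamma C^{-1}\big|_{Q=\mu}\,.
\label{eq:H}
\end{equation}
The relation between the conformal operator product expansion and $\MSb$ coefficient functions has been used to predict the latter \cite{Mueller98,BMMS20}. We use it in the opposite direction.

Matrix products are computed from symbols by
\begin{equation}
(XW)(N,y)=\sum_rX_{N,N-r}\,y^r\,W(N-r,y)\simeq\sum_{m\ge0}\frac{1}{m!}\big[(-\theta)^mX\big]\,\partial_N^mW\,,\qquad\theta=y\,\partial_y\,.
\label{eq:star}
\end{equation}
Only finitely many terms contribute to each power of $y$, so the asymptotic expansions can be multiplied term by term. For scalar symbols it follows that
\begin{equation}
[X,W]=\{X,W\}+\tfrac12\big(\theta^2X\,\partial_N^2W-\theta^2W\,\partial_N^2X\big)+\dots\,,\qquad
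\{X,W\}\equiv\partial_NX\,\theta W-\theta X\,\partial_NW\,.
\label{eq:comm}
\end{equation}

\subsection{Constraints from conformal symmetry}
\label{sec:conformal}

For generic $n_f$ the leading-twist operators split into primaries and their total derivatives. Thus $\gamma=V^{-1}\Lambda V$ with $\Lambda$ diagonal. A primary of spin $n$ with eigenvalue $\Lambda_n$ has twist $\tau=d-2+2\Lambda_n$ and conformal spin $j=n+1+\bb+\Lambda_n$. Near the light cone its contribution to the product of two probes is \cite{FGG,BKM}
\begin{equation}
\phi(z/2)\phi(-z/2)\supset c_n\,(-z^2)^{\tau/2-d_\phi}\sum_{l\ge0}\frac{(z\cdot\partial)^{2l}}{16^l\,l!\,(j+\frac12)_l}\,z^{\mu_1}\cdots z^{\mu_n}\mathcal{O}_{\mu_1\dots\mu_n}(0)\,,
\end{equation}
where $(a)_l$ is the Pochhammer symbol. Under the Fourier transform each factor $z^\mu$ becomes proportional to $2q^\mu/Q^2$. The $l$th term also acquires the factor $\Gamma(j+\kappa+2l)\,(Q^2)^{-\kappa-\tau/2}$. Hence
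\begin{equation}
C=\Big(\frac{Q^2}{\mu^2}\Big)^{\eta}\,\Phi\,\Big(\frac{Q^2}{\mu^2}\Big)^{-\Lambda}V\,,\qquad
\Phi_{n+2l,n}=\tilde c_n\,\frac{(j+\kappa)_{2l}}{4^l\,l!\,(j+\frac12)_l}\,,
\end{equation}
with constants $\tilde c_n$ that we will not need. In particular $H=\Phi\Lambda\Phi^{-1}$.

Put $N=n+2l$ and $M=N+1+\bb$, so that $J\equiv j+2l=M+\Lambda_n$. Since $J(J-1)-j(j-1)=4l(j+l-\frac12)$, the elements of $\Phi$ obey
\begin{equation}
j(j-1)\,\Phi_{N,n}=J(J-1)\,\Phi_{N,n}-(J+\kappa-1)(J+\kappa-2)\,\Phi_{N-2,n}\,.
\end{equation}
Now regard $M$ as a diagonal matrix, and let $Y$ be the lowering matrix with symbol $y$. Using $\Phi\Lambda=H\Phi$, the Casimir operator $\mathcal J=\Phi\,j(j-1)\,\Phi^{-1}$ becomes
\begin{align}
\mathcal J={}&M(M-1)+(2M-1)H+H^2\nonumber\\
&-(M+\kappa-1)(M+\kappa-2)Y^2-(2M+2\kappa-3)Y^2H-Y^2H^2\,.
\label{eq:Casimir}
\end{align}
Both $H$ and $\mathcal J$ are diagonalized by $\Phi$, so that
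\begin{equation}
[H,\mathcal J]=0\,.
\label{eq:HJ}
\end{equation}
Equations~(\ref{eq:Casimir}) and (\ref{eq:HJ}) are exact in $N$ and include singlet mixing. They are the analog, for our amplitude, of the constraints on the conformal-scheme kernel in \cite{BMMS17,JMM23}.

\subsection{Constraints from threshold factorization}
\label{sec:threshold}

Let $k=q+p$ and $s=k^2$. Then $-s=(1-w)Q^2$ and $2p_{1,2}\cdot k=w(1\pm y)Q^2$. For $|y|<1$ the singularities of $T$ closest to $w=0$ are the thresholds $w=\pm1$, which are related by crossing. The large-$N$ behavior of $C$ is therefore set by the expansion around $s=0$.

For vector currents and quarks, Ref.~\cite{Schoenleber24} shows that the leading term of this expansion is a product of two Sudakov hard functions and the jet function of deep-inelastic scattering. We repeat the argument for scalar probes and both types of parton, using the expansion by regions \cite{BS97}.

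The external partons are lightlike and parallel, so loops that are soft or collinear to $p$ are scaleless. The region in which all lines are hard is analytic at $s=0$ and does not affect large $N$. In the remaining regions each probe sits in its own hard subgraph, and the two are joined by a jet collinear to $k$. This has three consequences.

\smallskip
\noindent(i) The hard subgraphs are homogeneous in $p_1\cdot k$ and $p_2\cdot k$, and the jet is homogeneous in $s$. After expanding in $\eps$, every term is a product of integer powers of these three invariants and a polynomial in their logarithms. Hence $C=\Oh(1)$. At each order in $a_s$ and $1/N$, its symbol is a polynomial in $\ln N$ and $\ln(1\pm y)$ with coefficients rational in $y$.

\smallskip
\noindent(ii) At leading power a single physical parton connects each hard subgraph to the jet. By chirality, the amplitudes $\phi_q+g\to g$ and $\phi_g+q\to q$ vanish. When probe and parton are of different type, each vertex therefore needs an additional parton, and together these cost one power of $s$. Hence $C^{qg}$ and $C^{gq}$ are $\Oh(N^{-1})$.

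\smallskip
\noindent(iii) When probe and parton are of the same type, the longitudinal gluons attached to the hard subgraphs sum to Wilson lines along $p$. This direction is the same at both vertices, so the jet factor does not depend on $y$ and equals the forward one. Taking moments gives
\begin{equation}
C(N,y)=h\big((1+y)Q^2\big)\,h\big((1-y)Q^2\big)\,\tilde\jmath\,(Q^2/\tilde N)+\Oh(N^{-1})\,.
\label{eq:fact}
\end{equation}
Here $h$ is the hard matching coefficient of the form factor of $\phi$, and $\tilde\jmath$ is the Laplace transform of the quark or gluon jet function.

\smallskip
Matrices with properties (i) and (ii) form an algebra under the product (\ref{eq:star}). These properties therefore survive the order-by-order subtraction of poles, and by Eqs.~(\ref{eq:RG}) and (\ref{eq:H}) they also hold for $\gamma$ and $H$. At leading power symbols commute, so the minimal subtraction can be done separately for each factor in Eq.~(\ref{eq:fact}).

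The hard and jet functions obey \cite{BNP06,BN09,BB10}
\begin{equation}
\frac{\text{d}\ln h}{\text{d}\ln\mu^2}=\frac A2L-g\,,\qquad
\frac{\text{d}\ln\tilde\jmath}{\text{d}\ln\mu^2}=-AL-g'\,,
\end{equation}
where $L$ is the logarithm of the argument divided by $\mu^2$, and $g,g'$ depend only on $a_s$. The coupling does not run at the critical point, so these equations integrate to
\begin{equation}
\ln C=\sum_\pm\Big(-\frac A4L_\pm^2+gL_\pm\Big)+\frac A2L_j^2+g'L_j+\text{const}+\Oh(N^{-1})\,,
\label{eq:lnC}
\end{equation}
with $L_\pm=\ln[(1\pm y)Q^2/\mu^2]$ and $L_j=\ln[Q^2/(\tilde N\mu^2)]$. Inserting this in Eq.~(\ref{eq:RG}) shows that $\gamma$ and $H$ have the common leading symbol
\begin{equation}
\gamma_0=A\ln\tilde N+\frac A2\ln v-B\,,\qquad v\equiv1-y^2\,,
\label{eq:g0}
\end{equation}
and that
\begin{equation}
2g+g'=B+\eta\,.
\label{eq:gg}
\end{equation}

\subsection{Anomalous dimensions at next-to-leading power}
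\label{sec:NLP}

We first show that singlet mixing can be dropped. By (ii), the mixed blocks of $H$, $\gamma$ and $C$ are $\Oh(N^{-1})$, and those of $\mathcal J$ are $\Oh(1)$. They contribute $\Oh(N^{-1})$ to the diagonal blocks of Eq.~(\ref{eq:HJ}), which we need through $\Oh(1)$. They contribute $\Oh(N^{-2})$ to the diagonal blocks of $C\gamma=HC$, which we need through $\Oh(N^{-1})$. Each diagonal block can therefore be treated on its own.

Write $H=\gamma_0+H_1/N+\Oh(N^{-2})$. Equation~(\ref{eq:Casimir}) gives
\begin{equation}
\mathcal J=N^2v+N\big[v\chi+2(1-\kappa)y^2\big]+\Oh(1)\,,\qquad\chi\equiv1+2\bb+2\gamma_0\,.
\end{equation}
From $\partial_N\gamma_0=A/N$, $\theta\gamma_0=-Ay^2/v$ and $\theta v=-2y^2$ we find
\begin{gather}
\{\gamma_0,N^2v\}=0\,,\qquad\{\gamma_0,Nv\}=-Ay^2\,,\qquad\{\gamma_0,Ny^2\}=Ay^2\Big(1+\frac1v\Big)\,,\nonumber\\
\tfrac12\big[\theta^2\gamma_0\,\partial_N^2(N^2v)-\theta^2(N^2v)\,\partial_N^2\gamma_0\big]=-2Ay^2\Big(1+\frac1v\Big)\,.
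\end{gather}
The first identity shows that Eq.~(\ref{eq:HJ}) is satisfied at order $N$. At order $N^0$ it becomes
\begin{equation}
\Big\{\frac{H_1}{N},N^2v\Big\}=Ay^2\Big[\chi+2\kappa\Big(1+\frac1v\Big)\Big]\,.
\end{equation}
A particular solution follows from
\begin{equation}
\{\chi,N^2v\}=0\,,\qquad\Big\{\frac1N,N^2v\Big\}=2y^2\,,\qquad\Big\{\frac{y^2}{Nv},N^2v\Big\}=-2y^2\Big(1+\frac1v\Big)\,.
\end{equation}
The homogeneous equation is $\theta X=-(y^2/v)N\partial_NX$. It fixes all Taylor coefficients in $y$ from the value at $y=0$, so its solutions are the functions of $N\sqrt v$. Hence
\begin{equation}
H_1=A\Big(\frac\chi2-\kappa\,\frac{y^2}{v}\Big)+\frac{f\big(\ln(N\sqrt v)\big)}{\sqrt v}\,,
\label{eq:H1}
\end{equation}
where $f$ is a polynomial at each order in $a_s$. A non-zero $f$ would give a square-root branch point at $y=1$, which (i) excludes. Thus $f=0$. (A related argument, that integer powers enforce reciprocity, is given in \cite{ABL15}.)

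It remains to undo the similarity transformation. From $C(\gamma-H)=[H,C]$ and Eq.~(\ref{eq:comm}),
\begin{equation}
\gamma=H+\{\gamma_0,\ln C\}+\Oh(N^{-2})\,.
\label{eq:undo}
\end{equation}
Only the leading power of $C$ enters here. At $Q=\mu$, Eq.~(\ref{eq:lnC}) gives
\begin{equation}
N\partial_N\ln C=A\ln\tilde N-g'\,,\qquad
\theta\ln C=-2g\,\frac{y^2}{v}-\frac A2\sum_\pm\frac{\pm y\ln(1\pm y)}{1\pm y}\,.
\end{equation}
The constants $g$ and $g'$ appear only in the combination (\ref{eq:gg}), and we obtain
\begin{equation}
\{\gamma_0,\ln C\}=\frac AN\bigg[\frac{y^2}{v}\big(A\ln\tilde N-B-\eta\big)-\frac A2\sum_\pm\frac{\pm y\ln(1\pm y)}{1\pm y}\bigg]\,.
\label{eq:bracket}
\end{equation}
In the sum of Eqs.~(\ref{eq:H1}) and (\ref{eq:bracket}) the probe enters only through $-\kappa-\eta=\nu+\bb$. Its anomalous dimension thus cancels, as it must. We are left with
\begin{equation}
\gamma=\gamma_0+\frac AN\bigg[\frac12-\nu+\frac{\nu+\bb+A\ln\tilde N-B}{v}+\frac A2\sum_\pm\frac{\ln(1\pm y)}{1\pm y}\bigg]+\Oh(N^{-2})\,,
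\end{equation}
which is Eq.~(\ref{eq:main}).

\subsection{Anomalous dimensions in the derivative and conformal bases}
\label{sec:bases}

The basis transformations have elements that grow with $N$, so we must check that they preserve the size of the remainder. Let $X\to X'=UXU^{-1}$ be a triangular change of basis, and denote the variable of the new symbols by $u$. Suppose that the matrices $\mathsf N=\text{diag}(N)$ and $Y$ acquire the symbols $N\,b(u)+O(1)$ and $y(u)+O(1/N)$, with elements rational in $N$. We claim that $X=\Oh(N^m)$ implies
\begin{equation}
X'(N,u)=X\big(N\,b(u),\,y(u)\big)+\Oh(N^{m-1})\,.
\label{eq:subst}
\end{equation}
To see this, write $X=\sum_rX_r(\mathsf N)Y^r$, so that $X'=\sum_rX_r(\mathsf N')Y'^r$. A function $\varphi$ of a triangular matrix is given by the divided-difference formula
\begin{equation}
\varphi(\mathsf N')_{N,K}=\sum_{N=N_0>\dots>N_l=K}\mathsf N'_{N_0N_1}\cdots\mathsf N'_{N_{l-1}N_l}\;\varphi[N_0,\dots,N_l]\,.
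\end{equation}
For $\varphi=\Oh(N^m)$ and fixed $N-K$, the divided difference is $\varphi^{(l)}(N)/l!+\Oh(N^{m-l-1})$. The leading terms sum to the Taylor series of $\varphi(N\,b(u))$ around $N$, which proves Eq.~(\ref{eq:subst}).

On polynomials, $\mathsf N$ acts as $x\partial_x+\nu$, and $Y$ undoes multiplication by $x$. For $P_n=[(1+x)/2]^n$ and $G_n=C_n^{\nu+1/2}(x)$ we have
\begin{align}
x\partial_xP_n&=nP_n-\frac n2P_{n-1}\,, & xP_n&=2P_{n+1}-P_n\,,\nonumber\\
x\partial_xG_n&=nG_n+\sum_{l\ge1}(2n-4l+2\nu+1)\,G_{n-2l}\,, & xG_n&=\frac{(n+1)G_{n+1}+(n+2\nu)G_{n-1}}{2n+2\nu+1}\,.
\end{align}
The substitutions in Eq.~(\ref{eq:subst}) are therefore
\begin{align}
\mathcal D:&\quad b=1-\frac u2\,,\quad y=\frac{u}{2-u}\,, && N(1+y)\to N\,,\quad N(1-y)\to N(1-u)\,,\nonumber\\
\mathcal G:&\quad b=\frac{1+u^2}{1-u^2}\,,\quad y=\frac{2u}{1+u^2}\,, && N(1\pm y)\to N\rho^{\pm1}\,,\quad\rho=\frac{1+u}{1-u}\,.
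\label{eq:DG}
\end{align}

The leading power of $\gamma$ has to be transformed more accurately. For this we use the $SL(2)$-invariant operator that appears in the one-loop kernels,
\begin{equation}
(EP)(x)=S_1(\nu)P(x)+\frac12\sum_\pm\int_0^1\text{d}\alpha\,\frac{(1-\alpha)^\nu}{\alpha}\Big[P(x)-P\big(x-\alpha(x\pm1)\big)\Big]\,.
\label{eq:E}
\end{equation}
It is diagonal in the conformal basis, with eigenvalues $S_1(N)$ \cite{BKM}. Its off-diagonal elements are $e_r$ in the derivative basis and $[1+(-1)^r]\,e_r$ in the symmetric one, where
\begin{equation}
e_r=-\frac12\binom{N-\nu}{r}\int_0^1\text{d}\alpha\,\alpha^{r-1}(1-\alpha)^{N-r}=-\frac1{2r}+\frac{\nu}{2N}+O(N^{-2})\,.
\label{eq:er}
\end{equation}
In the symmetric basis its symbol is thus $\ln\tilde N+\frac12\ln v+(\frac12+\nu y^2/v)/N+O(N^{-2})$. Equation~(\ref{eq:main}) can then be written as
\begin{equation}
\gamma=AE-B+\sum_\pm R\big(N(1\pm y)\big)+\Oh(N^{-2})\,,\qquad R(N)=\frac{A}{2N}\big(\bb+A\ln\tilde N-B\big)\,.
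\end{equation}
Since $R=\Oh(N^{-1})$, the substitutions (\ref{eq:DG}) suffice for this term.

In the derivative basis the sum becomes $R(N)+R(N(1-u))$. The coefficient of $u^r$ in $\ln(1-u)/(1-u)$ is $-S_1(r)$. Adding $Ae_r$ gives Eq.~(\ref{eq:mainD}).

In the conformal basis $E$ is diagonal and the sum becomes
\begin{equation}
\frac{A}{2N}\Big[(\rho+\rho^{-1})(\bb+A\ln\tilde N-B)-A\,(\rho-\rho^{-1})\ln\rho\Big]\,.
\end{equation}
For even $r\ge2$, the coefficient of $u^r$ is $4$ in $\rho+\rho^{-1}$ and $8\sum_{k\,\text{odd},\,k<r}1/k=4\sigma_r$ in $(\rho-\rho^{-1})\ln\rho$. This gives Eq.~(\ref{eq:mainG}). Any function of $N\sqrt v$ is mapped to a diagonal matrix at leading order, so Eq.~(\ref{eq:mainG}) does not even depend on the step $f=0$.

\subsection{Checks and higher-order predictions}
\label{sec:checks}

At $y=0$, Eq.~(\ref{eq:main}) reduces to the DMS relation \cite{DMS,BK06}, which was not used as input,
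\begin{equation}
\gamma_N=A\ln\tilde N-B+\frac AN\Big(\frac12+\bb+\gamma_N\Big)+\Oh(N^{-2})\,.
\end{equation}
It implies $\gamma_{N-1}-\gamma_N=-A/N+A(\bb+\gamma_N-A)/N^2+\Oh(N^{-3})$. Inserting this in the exact identity (\ref{eq:NTD}) reproduces Eq.~(\ref{eq:mainD}) for $r=1$, both for quarks and for gluons.

In the leading-$n_f$ limit, the all-order non-singlet kernel of \cite{VTM22} has the weight $(1-\alpha)^{1+\bb}/\alpha$ in place of $(1-\alpha)/\alpha$ in Eq.~(\ref{eq:E}). Its other terms are constant or $O(N^{-2})$. This replaces $\nu$ by $\nu+\bb$ in the expansion (\ref{eq:er}), in agreement with Eq.~(\ref{eq:mainD}).

At two loops, label the rows and columns by the numbers of derivatives $m$ and $n=m-r$. The non-singlet elements are \cite{Mueller94,BMMS17}
\begin{equation}
\frac{2(2n+3)\big(\gamma^{(1)}_m-\gamma^{(1)}_n\big)}{r(m+n+3)}\bigg[\beta_0+\gamma^{(1)}_n-4C_F\,\mathcal A_{mn}-2C_F\,r(m+n+3)\,\frac{\mathcal A_{mn}-S_1(m+1)}{(n+1)(n+2)}\bigg]\,,
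\end{equation}
where $\gamma^{(1)}$ is the one-loop anomalous dimension and
\begin{equation}
\mathcal A_{mn}=S_1\Big(\frac{m+n+2}{2}\Big)-S_1\Big(\frac{r-2}{2}\Big)+2S_1(r-1)-S_1(m+1)\,.
\end{equation}
At large $n$ the prefactor tends to $8C_F/n$, the last term in the bracket vanishes and $\mathcal A_{mn}\to\sigma_r$. This is Eq.~(\ref{eq:mainG}) at order $a_s^2$.

The three-loop non-singlet matrix \cite{BMMS17} involves the two-loop conformal anomaly \cite{BMMS16}. At large $N$ the anomaly contributes only through the pole at $t=0$ of its weight function $\varkappa(t)$, which is $-2C_F(1-t)/t$ at one loop. The matrix then takes the form (\ref{eq:mainG}), with $A\sigma_r$ replaced by $-2\sigma_r\,\text{Res}\,\varkappa$. The two-loop function, as given in Eqs.~(3.18) and (3.19) of \cite{MMS24}, has the residue
\begin{equation}
C_F^2\Big(8\zeta_2-\frac{16}{3}\Big)+\frac{C_F}{N_c}\Big(4\zeta_2-\frac83\Big)-\frac{10}{3}C_F\beta_0
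=-2C_F\Big[\Big(\frac43-2\zeta_2\Big)C_A+\frac53\beta_0\Big]\,.
\end{equation}
The right-hand side is $-\frac12$ times the two-loop cusp anomalous dimension, as Eq.~(\ref{eq:mainG}) requires.

Finally, expand $A=\sum_lA_la_s^l$ and $B=\sum_lB_la_s^l$. The $\ell$-loop term of Eq.~(\ref{eq:mainG}) is
\begin{gather}
\gamma^{\mathcal G,(\ell)}_{N,N-r}=\frac2N\Big[c_\ell\,(\ln\tilde N-\sigma_r)+d_\ell\Big]+\Oh(N^{-2})\,,\nonumber\\
c_\ell=\sum_{l=1}^{\ell-1}A_lA_{\ell-l}\,,\qquad d_\ell=\sum_{l=1}^{\ell-1}A_{\ell-l}\,(\beta_{l-1}-B_l)\,.
\end{gather}
It needs forward data only to $\ell-1$ loops, so the results of \cite{NS4,S4} fix it through five loops. At four loops, the three-loop constants of \cite{MVV} give for $N_c=3$
\begin{align}
c_4^q&=16950.9-2741.83\,n_f+26.6886\,n_f^2\,,\nonumber\\
d_4^q&=11126.6-3248.40\,n_f+180.432\,n_f^2+0.526749\,n_f^3\,,\nonumber\\
c_4^g&=85814.1-13880.5\,n_f+135.111\,n_f^2\,,\nonumber\\
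d_4^g&=-54482.8+4341.13\,n_f+21.3333\,n_f^2\,.
\end{align}
These are the same combinations that appear in the $1/N$ term of the forward anomalous dimensions. What is new is that they also govern every subdiagonal.

\section{Summary}
\label{sec:summary}

We have determined the off-diagonal elements of the non-singlet, $qq$ and $gg$ anomalous dimension matrices through order $1/N$, to all orders in $a_s$ and with full color dependence. At large spin, Eq.~(\ref{eq:mainD}) extends the all-order next-to-diagonal identity to any fixed distance from the diagonal. Equation~(\ref{eq:mainG}) gives the leading off-diagonal mixing of conformal operators without a computation of the anomaly. The derivation rests on conformal invariance at the critical point and on the expansion by regions, and so has the status of other all-order factorization results in perturbative QCD. It does not determine the $1/N^2$ terms, the regime $r\sim N$, or the coefficient of $1/N$ in the $qg$ and $gq$ blocks.

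\end{document}
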